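\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A short proof of the shape theorem for multidimensional Brunet--Derrida particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider branching Brownian motion in $\R^d$ in which only the $N$ particles furthest in a given direction are kept. Berestycki and Zhao proved, under a condition on the starting configuration, that at time $c(\log N)^3$ the cloud has length $O(\log N)$ in that direction and width at least of order $(\log N)^{3/2}$ across it, and that the genealogical time is at least $c(\log N)^3$. We give a short, self-contained proof, based on Doob's inequality and one crude second moment bound. The same argument raises the width to order $(\log N)^2$, and this exponent is optimal. A brief additional step removes the condition on the starting configuration.
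\end{abstract}

\section{Introduction}

\subsection{Main results}

Fix a unit vector $\lam\in\R^d$, and call $\hat x=\langle \lam,x\rangle$ the \emph{fitness} of a point $x\in\R^d$. The Brunet--Derrida system with linear fitness consists of $N$ particles in $\R^d$ which evolve as follows.
\begin{itemize}
\item The particles move as independent standard Brownian motions, and each splits in two at rate $1$.
\item Whenever a split occurs, the least fit of the $N+1$ particles is removed.
\end{itemize}
We write $X_1(t),\ldots,X_N(t)$ for the positions at time $t$, ranked so that $\hat X_1(t)\ge\ldots\ge\hat X_N(t)$. The fitnesses by themselves form the one-dimensional system, often called the $N$-BBM.

For one-dimensional models of this kind, Brunet, Derrida, Mueller and Munier \cite{BD,BDMM} predicted that selection lowers the speed by an amount of order $(\log N)^{-2}$, and that ancestral lines merge on the time scale $(\log N)^3$ according to the Bolthausen--Sznitman coalescent. B\'erard and Gou\'er\'e \cite{BG} proved the first prediction for branching random walks. The second was proved in \cite{BBS} for a model in which an absorbing wall replaces selection, and Maillard \cite{Maillard16} described the fluctuations of the $N$-BBM on the same time scale.

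The subject of this paper is the theorem of Berestycki and Zhao \cite{BZ} on the shape of the cloud, together with its genealogical form. For $d\ge2$, choose a unit vector $\lam^\perp$ orthogonal to $\lam$, and set
\[
\diam_t=\hat X_1(t)-\hat X_N(t),\qquad
\diam_t^\perp=\max_{m,n}\,\bigl|\langle X_n(t)-X_m(t),\lam^\perp\rangle\bigr|.
\]
The hypothesis of \cite{BZ} is that, for some $\delta<1$ and for the position $x$ of one of the initial particles,
\begin{equation}\label{E:init}
\sum_{n=1}^N e^{\sqrt2(\hat X_n(0)-\hat x)}\le N^\delta .
\end{equation}
Our space and time scales will be
\begin{equation}\label{E:scales}
L=\frac{1-\delta}{50}\log N,\qquad T=L^3=c_\delta(\log N)^3,\quad\text{where } c_\delta=\Bigl(\frac{1-\delta}{50}\Bigr)^3 .
\end{equation}
An event holds \emph{with high probability} if the probability that it fails is bounded by a function of $N$ and $\delta$ alone which tends to $0$ as $N\to\infty$.

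\begin{thm}\label{T:shape}
Let $d\ge2$ and suppose that \eqref{E:init} holds. For each $t\in[T/2,T]$, with high probability,
\begin{equation}\label{E:shape}
\diam_t\le16\log N\qquad\text{and}\qquad \diam_t^\perp\ge \tfrac12L^2 .
\end{equation}
In particular, for $t=c_\delta(\log N)^3$ and every $\eta>0$,
\[
\lim_{N\to\infty}\P\left(\diam_t\le 16\log N,\ \diam_t^\perp\ge\eta(\log N)^{3/2}\right)=1 .
\]
\end{thm}

Letting $\eta\to0$ in the last display gives the shape theorem \cite[Theorem 1.7]{BZ}. (We refer throughout to the arXiv version of that paper.)

\begin{rmk}\label{R:sharp}
With high probability we also have $\diam_T^\perp\le\diam_0^\perp+4\sqrt{c_\delta}\,(\log N)^2$; see the end of Section~\ref{S:shape}. So if the initial width is $O((\log N)^2)$, the width at time $T$ is exactly of order $(\log N)^2$. The exponent $3/2$, conjectured in \cite{BZ} to be sharp, is therefore not sharp for $\diam^\perp$.
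\end{rmk}

As in \cite{BZ}, the width comes from lines of descent which coexist for a long time. The next result contains \cite[Theorem 1.11]{BZ}.

\begin{thm}\label{T:gen}
Let $d\ge1$, suppose that \eqref{E:init} holds, and let $u$ be an initial particle of fitness at least $\hat x$. With high probability, $u$ has descendants alive at time $T$, and these have at least $e^L$ distinct ancestors at time $9L$.
\end{thm}

To prove this, one needs to know where selection acts, that is, to bound the least fitness from above. Most of the simplification occurs at this step.

\begin{prop}\label{P:min}
Suppose that \eqref{E:init} holds. For every $\ell\in\R$,
\[
\P\left(\hat X_N(t)\ge\hat x+\sqrt2\,t-\ell\ \text{ for some } t\ge0\right)\le N^{\delta-1}e^{\sqrt2\,\ell}.
\]
\end{prop}

The reason is that when the least fit particle is above a line, all $N$ particles are, and the additive martingale of branching Brownian motion is then far larger than its mean.

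\begin{rmk}
The corresponding estimate \cite[Proposition 1.12]{BZ} is that, with high probability, $\hat X_N(t)\le\hat x+\mu t$ for all $t\le T$, where $\mu=\sqrt{2-2\pi^2/(\log N)^2}$. It follows from the case $\ell=L$, since $(\sqrt2-\mu)T\le\sqrt2\pi^2L^3/(\log N)^2\le L$.
\end{rmk}

Finally, the system reaches a configuration satisfying \eqref{E:init} very quickly, wherever it starts. This gives the following extension, which is not needed for the results above.

\begin{thm}\label{T:any}
Define $L$ and $T$ by \eqref{E:scales} with $\delta=3/4$. For any initial configuration and any $t\ge T$, with high probability the population at time $t$ has at least $N^{1/200}$ distinct ancestors at time $t-T/2$ and, if $d\ge2$, satisfies \eqref{E:shape}.
\end{thm}

\subsection{Discussion and open problems}

\emph{Comparison with the original proof.}
The overall plan is that of Berestycki and Zhao: keep the least fit particle below a line, find lines of descent which stay above it, and use the fact that selection ignores the transverse coordinates. For the first step they introduce two moving walls, count the particles according to which wall they meet and from which side, use an estimate of Maillard \cite{Maillard11}, and discretise time to obtain a uniform bound. All of this is replaced by inequality \eqref{E:key} below. For the second step they invoke the theorem of \cite{BBS2} on the survival probability of near-critical branching Brownian motion. Here the elementary Lemma~\ref{L:strip} suffices. Its bound is exponentially small in $L$, but Proposition~\ref{P:min} leaves enough room for exponentially many independent attempts. We use none of the results of these papers.

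\medskip\noindent\emph{Origin of the ingredients.}
Applying Doob's inequality to the additive martingale is the usual way to bound the \emph{leading} particle of a branching Brownian motion (see for instance \cite[Appendix D]{MP}), and a related supermartingale is used in \cite{BZ} to count particles reaching a wall. Our observation is that it bounds the \emph{last} particle with a gain of a factor $N$, and that this gain is enough. That a distance $L$ from the critical line allows survival for a time of order $L^3$ goes back to Kesten \cite{Kesten}; sharp results are in \cite{FZ,BBS3,Roberts}. A second moment bound in a tube, followed by independent repetition, is a standard method in that literature, and Section~\ref{S:gen} is a bare version of it. The bound on $\diam_t$ is the argument of \cite[Proposition 1]{BG}, written in continuous time.

\medskip\noindent\emph{Extreme and typical particles.}
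The exponent $2$ arises because the range of $e^L$ independent Gaussian variables of variance $T$ has order $\sqrt{LT}$. A polynomial number of ancestors is consistent with the Bolthausen--Sznitman prediction, since that coalescent started from $n$ blocks has about $n^{e^{-t}}$ blocks at time $t$ (see \cite{Mohle}). For the transverse distance between two particles picked at random, $(\log N)^{3/2}$ remains the natural conjecture. Our arguments do not settle it, nor do they give an upper bound on the width at equilibrium.

\section{Proof of Proposition \ref{P:min}}

We realise the system inside a \emph{free} branching Brownian motion, that is, one without selection, started from the same $N$ particles. The initial particles are \emph{alive}. When a living particle splits, its children are declared alive, and then the least fit living particle is declared removed, ties being broken by a fixed order on the tree. A removed particle and its descendants carry on in the free process but are not alive. The living particles form the Brunet--Derrida system. Which particles are alive depends only on the branching tree and the fitnesses, and a particle removed at time $t$ has fitness at most $\hat X_N(t)$ at that moment.

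Let $\cN_t$ be the set of all particles of the free process at time $t$. For $v\in\cN_t$ and $r\le t$, let $\xi_v(r)$ be the fitness of the ancestor of $v$ at time $r$, and put
\[
Y_v(r)=\xi_v(r)-\sqrt2\,r .
\]
Under $\P_y$, the free process starts from a single particle of fitness $y$, and $B$ is a real Brownian motion started from $y$. The tree is independent of the motion and has on average $e^t$ particles at time $t$. Together with Girsanov's theorem, this gives the many-to-one formula: for measurable $F\ge0$ on $C[0,t]$,
\begin{equation}\label{E:mto}
\E_y\sum_{v\in\cN_t}F(Y_v)=e^t\,\E_y F\bigl((B_r-\sqrt2\,r)_{r\le t}\bigr)=\E_y\left[e^{\sqrt2(y-B_t)}F\bigl((B_r)_{r\le t}\bigr)\right].
\end{equation}
In particular $W_t=\sum_{v\in\cN_t}e^{\sqrt2\,Y_v(t)}$ satisfies $\E_yW_t=e^{\sqrt2y}$. By the branching property, $W$ is a nonnegative right-continuous martingale for any initial configuration, so Doob's inequality yields
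\begin{equation}\label{E:doob}
\P\Bigl(\sup_{t\ge0}W_t\ge a\Bigr)\le W_0/a,\qquad a>0 .
\end{equation}

Now translate space so that $\hat x=0$. Then \eqref{E:init} reads $W_0\le N^\delta$. Keeping only the $N$ living particles in the sum, we have at all times
\begin{equation}\label{E:key}
W_t\ge N e^{\sqrt2(\hat X_N(t)-\sqrt2\,t)} .
\end{equation}
The proposition follows from \eqref{E:doob} with $a=Ne^{-\sqrt2\,\ell}$. \qed

\section{Proof of Theorem \ref{T:gen}}\label{S:gen}

We need two estimates on the free process. The first says that it grows exponentially and spreads at most linearly.

\begin{lem}\label{L:crude}
For all $s,k>0$,
\[
\P_0\bigl(|\cN_s|\le k\bigr)\le ke^{-s},\qquad
\P_0\Bigl(\max_{v\in\cN_s}\,\sup_{r\le s}|\xi_v(r)|>2s\Bigr)\le2e^{-s}.
\]
\end{lem}

\begin{proof}
The size $|\cN_s|$ of a Yule process is geometric with parameter $e^{-s}$, so it takes each value $1,2,\ldots$ with probability at most $e^{-s}$. By \eqref{E:mto}, the second probability is at most $e^s\,\P_0(\sup_{r\le s}|B_r|>2s)\le e^s\cdot2e^{-2s}$.
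\end{proof}

\begin{lem}\label{L:strip}
If $L$ is large enough and $T=L^3$, then
\[
\P_0\bigl(\text{there is } v\in\cN_T \text{ with } |Y_v(t)|<L \text{ for all } t\le T\bigr)\ge e^{-6L}.
\]
\end{lem}

\begin{proof}
Let $S_t$ be the set of $v\in\cN_t$ with $|Y_v|<L$ on $[0,t]$, let $Z=|S_T|$, and let $\zeta$ be the exit time of $B$ from $(-L,L)$. By \eqref{E:mto}, for $|y|<L$,
\begin{equation}\label{E:m}
m(t,y):=\E_y|S_t|=\E_y\left[e^{\sqrt2(y-B_t)};\,\zeta>t\right]\le e^{2\sqrt2L}.
\end{equation}
The martingale $e^{\pi^2t/(8L^2)}\cos(\pi B_t/(2L))$ starts from $1$ under $\P_0$ and vanishes at $\zeta$. Stopping it at $T\wedge\zeta$ gives $1\le e^{\pi^2L/8}\,\P_0(\zeta>T)$. Hence
\[
\E_0Z=m(T,0)\ge e^{-\sqrt2L}\,\P_0(\zeta>T)\ge e^{-(\sqrt2+\pi^2/8)L}.
\]

Next, count ordered pairs of distinct elements of $S_T$ according to the time $t$ at which their ancestral lines separate. Each $v\in S_t$ splits at rate $1$, and such a split contributes on average $2m(T-t,Y_v(t))^2$ pairs. Therefore
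\[
\E_0[Z(Z-1)]=2\int_0^T\E_0\sum_{v\in S_t}m(T-t,Y_v(t))^2\,dt\le2Te^{2\sqrt2L}\,\E_0Z .
\]
For the inequality we bounded one factor $m$ by \eqref{E:m}, and used the branching property in the form $\E_0\sum_{v\in S_t}m(T-t,Y_v(t))=\E_0Z$. By Cauchy--Schwarz,
\[
\P_0(Z>0)\ge\frac{(\E_0Z)^2}{\E_0[Z^2]}\ge\frac{e^{-(\sqrt2+\pi^2/8)L}}{1+2L^3e^{2\sqrt2L}},
\]
and the lemma follows since $3\sqrt2+\pi^2/8<6$.
\end{proof}

We can now prove Theorem~\ref{T:gen}. Take $\hat x=0$ and $N$ large. As $N^{\delta-1}=e^{-50L}$ and $32\sqrt2<46$, Proposition~\ref{P:min} with $\ell=32L$ shows that, outside an event of probability at most $e^{-4L}$, every removal takes place at a point where $Y<-32L$. In that case, for all $t$,
\begin{equation}\label{E:safe}
\text{every $w\in\cN_t$ with $Y_w\ge-32L$ on $[0,t]$ is alive.}
\end{equation}

It remains to find such particles, and this concerns only the free process. Put $s=9L$. By Lemma~\ref{L:crude}, outside an event of probability at most $3e^{-L}$, the particle $u$ has more than $e^{8L}$ descendants $v\in\cN_s$, and they all satisfy
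\[
Y_v\ge-(2+\sqrt2)s\ge-31L\quad\text{on }[0,s].
\]
Condition on the free process up to time $s$, and suppose that this has occurred. Call such a $v$ \emph{good} if it has a descendant $w\in\cN_{s+T}$ with $|Y_w-Y_v(s)|<L$ on $[s,s+T]$. By the branching property and Lemma~\ref{L:strip}, the number of good particles is binomial with mean $M\ge e^{8L}e^{-6L}=e^{2L}$. By Chebyshev's inequality it is at least $M/2\ge e^L$, except with probability at most $4/M\le4e^{-2L}$.

If $v$ is good, the corresponding $w$ satisfies $Y_w\ge-32L$ on $[0,s+T]$. When \eqref{E:safe} holds, $w$ is therefore alive, and so is its ancestor at time $T$, which descends from $v$. The three exceptional events have total probability $O(e^{-L})$, and the theorem is proved. \qed

\section{Proof of Theorem \ref{T:shape}}\label{S:shape}

Fix $t\in[T/2,T]$ and take $N$ large.

\medskip\noindent\emph{The length.}
Put $s=2\log N\le t$, and consider the free process issued from the $N$ particles alive at time $t-s$. Let $u$ be the fittest of them, and $b$ its fitness at that time. By Lemma~\ref{L:crude}, outside an event of probability at most $3Ne^{-s}=3/N$, the particle $u$ has more than $N$ free descendants at time $t$, and along every line of descent the fitness stays, during $[t-s,t]$, within $2s$ of its value at time $t-s$.

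The descendants of $u$ cannot then all be alive. So a member of its family is removed at some time $r\in[t-s,t]$, which forces $\hat X_N(r)\ge b-2s$. Every particle alive at time $t$ descends from one alive at time $r$, and has lost at most $4s$ in fitness since then. Thus $\hat X_N(t)\ge b-6s$. Also $\hat X_1(t)\le b+2s$, so $\diam_t\le8s=16\log N$.

\medskip\noindent\emph{The width.}
Let $\cG$ be the $\sigma$-field generated by the branching tree, the fitnesses at all times, and the positions up to time $9L$. By Theorem~\ref{T:gen}, on an event in $\cG$ of high probability we can choose, $\cG$-measurably, $k=\lceil e^L\rceil$ particles alive at time $t$ whose ancestors at time $9L$ are distinct.

In the free process, the Brownian motions in direction $\lam^\perp$ are independent of the tree and of the fitnesses, and the $k$ chosen lines of descent are disjoint after time $9L$. Given $\cG$, the $\lam^\perp$-coordinates $G_1,\ldots,G_k$ of the chosen particles are therefore independent Gaussian variables, with possibly different means and with common variance $\sigma^2=t-9L\ge L^3/4$.

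If $\diam_t^\perp<L^2/2$, then $G_2,\ldots,G_k$ all lie within $\sigma\sqrt L$ of $G_1$. Among intervals of a given length, a Gaussian law gives most mass to the one centred at its mean. So, conditioning also on $G_1$ and writing $G$ for a standard Gaussian variable, we get on the above event
\[
\P\bigl(\diam_t^\perp<L^2/2\,\big|\,\cG\bigr)\le\P\bigl(|G|\le\sqrt L\bigr)^{k-1}\le\exp\bigl(-(e^L-1)e^{-2L/3}\bigr),
\]
because $\P(|G|>\sqrt L)\ge e^{-2L/3}$ for large $L$. The right-hand side tends to $0$, which completes the proof. \qed

\medskip
To check Remark~\ref{R:sharp}, condition on the tree and the fitnesses only. Each of the $N$ particles alive at time $T$ is displaced from its initial ancestor, in direction $\lam^\perp$, by a centred Gaussian variable of variance $T$. By a union bound, these displacements are all at most $2\sqrt{T\log N}=2\sqrt{c_\delta}\,(\log N)^2$ in absolute value, except with probability at most $2/N$.

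\section{Proof of Theorem \ref{T:any}}

\begin{lem}\label{L:enter}
For any initial configuration there is a stopping time $\tau$ such that, with high probability, $\tau\le2\log N$ and the configuration at time $\tau$ satisfies \eqref{E:init} with $x=X_1(\tau)$ and $\delta=3/4$.
\end{lem}

\begin{proof}
Write $y_n=\hat X_n(0)$, and translate space so that $W_0=\sum_ne^{\sqrt2y_n}=N$. Set
\[
h=\tfrac14\log N,\qquad \tau=\inf\{t\ge0:\hat X_1(t)\ge\sqrt2\,t+h\}.
\]
By \eqref{E:doob}, $\sup_tW_t\le N^{11/10}$ with high probability. If this holds and $\tau<\infty$, then
\[
\sum_{n=1}^Ne^{\sqrt2(\hat X_n(\tau)-\hat X_1(\tau))}\le e^{-\sqrt2h}\,W_\tau\le N^{11/10-\sqrt2/4}\le N^{3/4}.
\]

It remains to bound $\tau$. We may assume that $y_n<h$ for all $n$, as otherwise $\tau=0$. View each split and removal as a jump of the least fit particle onto the particle which splits. Such jumps never lower the fitness, so the particle started at $X_n(0)$ has fitness at least $y_n+\beta_n(t)$ at time $t$, where $\beta_1,\ldots,\beta_N$ are the independent standard Brownian motions driving the fitnesses. The path $y_n+\beta_n(t)$ meets the line $\sqrt2\,t+h$ with probability $p_n=e^{-2\sqrt2(h-y_n)}$. By Cauchy--Schwarz,
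\[
\sum_{n=1}^Np_n\ge e^{-2\sqrt2h}\,W_0^2/N=N^{1-1/\sqrt2}.
\]
So at least one of these paths meets the line, except with probability at most $\exp(-N^{1-1/\sqrt2})$. A meeting at a time $t>2\log N$ requires $\beta_n(t)\ge\sqrt2\,t$, and hence that the martingale $e^{\sqrt2\beta_n(t)-t}$ exceed $N^2$. By Doob's inequality, this happens for some $n$ with probability at most $1/N$. Thus $\tau\le2\log N$ with high probability.
\end{proof}

Since our bounds are uniform in the initial configuration, the Markov property at time $t-T$ reduces Theorem~\ref{T:any} to the case $t=T$. Restart the system at the time $\tau$ of Lemma~\ref{L:enter}, using the strong Markov property. On the event of that lemma and for large $N$, we have $T-\tau\in[T/2,T]$, so Theorem~\ref{T:shape} gives \eqref{E:shape} at time $T$ with high probability. By Theorem~\ref{T:gen}, with high probability at least $e^L=N^{1/200}$ particles at time $\tau+9L\le T/2$ have living descendants at time $\tau+T\ge T$. The population at time $T$ then has at least as many ancestors at time $T/2$. \qed

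\end{document}
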